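\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Twice Iterated Line Integrals Determine Random Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\leftskip1truecm \rightskip1truecm
\noindent\textbf{Abstract.} The general methods for recovering a path from
its signature use iterated integrals of one-forms of unbounded order. We show
that order two suffices, almost surely and up to parametrization, for random
rough paths whose points are polar or whose law is quasi-invariant under
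smooth shifts. This covers elliptic diffusions and fractional Brownian motion
with $H>1/4$ in every dimension $d\geq 2$. For Brownian motion, order one
suffices if and only if $d\geq 4$.

\leftskip0truecm \rightskip0truecm

\section{Introduction}

Let $\X$ be a geometric $p$-rough path over $[0,1]$ in $\R^d$, with
underlying continuous path $X=(X^1,\dots,X^d)$ starting at $0$. The main
example is Brownian motion with Stratonovich integration. For smooth
one-forms $\alpha^1,\dots,\alpha^k$ on $\R^d$ and an interval $I=[s,t]$,
write
\begin{equation}\label{iter}
[\alpha^1\cdots\alpha^k]_I=\int_{s<t_1<\cdots<t_k<t}
\alpha^1(d\X_{t_1})\cdots\alpha^k(d\X_{t_k}).
\end{equation}
The subscript is dropped when $I=[0,1]$. Taking the forms among
$dx^1,\dots,dx^d$ gives the coordinates of a tensor
$S_k\in(\R^d)^{\otimes k}$, and $S=1+S_1+S_2+\cdots$ is the signature of the
path. We shall instead keep $k$ bounded and let the forms vary.

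\begin{definition}
The line integrals of order $k$ of $\X$ are the numbers
$[\alpha^1\cdots\alpha^k]$, taken over the whole interval $[0,1]$, where
$\alpha^1,\dots,\alpha^k$ range over all smooth one-forms. The functional
$J_I(\alpha)=[\alpha]_I$ is the current of $\X$ on $I$, and $J=J_{[0,1]}$.
\end{definition}

That iterated integrals characterize a path goes back to Chen \cite{Chen}.
Hambly and Lyons \cite{HL} proved that the signature determines a path of
finite length up to tree-like pieces. Le Jan and Qian \cite{LQ} treated
Brownian motion by placing one-forms in disjoint boxes and looking for the
longest word in these forms with a non-zero integral. Their method was carried
over to hypoelliptic diffusions by Geng and Qian \cite{GQ}, and to Gaussian
processes by Boedihardjo and Geng \cite{BG}. Uniqueness for all weakly
geometric rough paths is due to Boedihardjo, Geng, Lyons and Yang
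\cite{BGLY}, and a general reconstruction procedure to Geng \cite{Geng}. In
these arguments the order of the integrals is unbounded. For arbitrary paths
this cannot be avoided: an iterated commutator of $k+1$ loops has no non-zero
line integral of order at most $k$.

This leaves the problem of finding the smallest order which determines a
typical rough path. Order one is the stochastic current of \cite{FGGT}, which
in the plane is tied to winding numbers by Green's formula \cite{Sau}.
Boedihardjo, Ni and Qian \cite{BNQ} used winding numbers to prove uniqueness
for simple planar curves. They also asked how many levels of the signature
can be expressed through winding numbers, and showed that for general planar
curves the answer is four. Their result does not say what happens almost
surely. We have not found the problem for higher orders stated in print, and
we know of no finite bound on the order for a Brownian path in dimension two
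or three.

In this article we prove that order two is enough for two large classes of
processes, and we find the smallest order for Brownian motion in every
dimension.

Let $\X$ now be random, and let $\F_t$ be the $\sigma$-algebra generated by
$\X$ up to time $t$. Let $T_h\X$ denote the translate of $\X$ by a smooth path
$h$, whose underlying path is $X+h$. We assume one of the following
conditions.
\begin{itemize}
\item[(P)] Almost surely $X$ is constant on no interval. For every
$t\in(0,1)$ and every $\F_t$-measurable point $\xi\in\R^d$, almost surely
either $\xi=X_t$ or $\xi\notin X[t,1]$.
\item[(Q)] We have $d\geq2$, and the laws of $\X$ and $T_h\X$ are equivalent
for every smooth $h:[0,1]\to\R^d$ vanishing near $0$.
\end{itemize}
By the Markov property, (P) holds for a nowhere constant diffusion whose
points are polar, for instance a smooth uniformly elliptic diffusion in
dimension $d\geq2$. Condition (Q) holds for fractional Brownian motion with
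any Hurst index $H>1/4$. This includes the range $Hd<1$, in which the process
hits points. Finally, let $\F$ be the completed $\sigma$-algebra generated by
$X$, and let $\G_k$ be the completed $\sigma$-algebra generated by the line
integrals of order at most $k$.

\begin{theorem}\label{th-two}
Assume (P) or (Q). There is a Borel set $\Lambda$ of rough paths with
$P\{\X\in\Lambda\}=1$ and the following property. If two elements of $\Lambda$
have the same line integrals of orders one and two, then their underlying
paths differ by an increasing homeomorphism of $[0,1]$.

For fractional Brownian motion with $H\in(1/4,1)$ and $d\geq2$, and in
particular for Brownian motion, $\G_2=\F$.
\end{theorem}

\begin{theorem}\label{th-one}
For Brownian motion in $\R^d$, $d\geq2$, we have $\G_1=\F$ if and only if
$d\geq4$. If $d=2$, then $S_1,\dots,S_4$ are $\G_1$-measurable and $S_5$ is
not. If $d=3$, then $S_1,S_2,S_3$ are $\G_1$-measurable and $S_4$ is not.
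\end{theorem}

The winding number about a fixed point is a limit of line integrals of cut-off
angle forms. Hence the winding numbers of a planar Brownian path, even
together with its endpoint, do not determine the path.

Theorem \ref{th-two} is also a statement about a small part of the signature.
Call $x^{a}dx^i$, with $a$ a multi-index, a monomial form. By the shuffle
formula, the integral $[(x^adx^i)(x^bdx^j)]$ is a linear combination of
coordinates of $S_n$, where $n=|a|+|b|+2$. There are only $O(n^{2d-1})$ such
combinations at level $n$, against $d^n$ coordinates. They carry all the
information we use, by the following version of \cite[Lemma 1.3]{LQ}.

\begin{lemma}\label{lem-mono}
The line integrals of order $k$ are pointwise limits of linear combinations of
those with monomial forms. In particular $\G_k$ is generated, up to null sets,
by countably many Borel functions of $\X$.
\end{lemma}

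\begin{proof}
Every smooth form is a limit of polynomial forms, uniformly on balls together
with all derivatives. For a fixed rough path the integral (\ref{iter}) is
multilinear, and it is continuous under this convergence.
\end{proof}

The proof of Theorem \ref{th-two} uses forms with disjoint supports, as in
\cite{LQ}, but counts visits by a rank instead of by the length of a word. If
$U$ and $V$ are open sets with disjoint closures, then
$(\alpha,\beta)\mapsto[\alpha\beta]$ is a bilinear form of finite rank on
forms supported in $U$ and $V$. Its rank counts the journeys of the path from
$U$ to $V$, provided the currents of different visits are linearly independent.
These counts determine the unordered collection of all sets $X[s,t]$. We then
put this collection in order by matching the points at which the pieces leave
thin slabs.

Section 2 establishes the almost sure properties that are needed. Section 3
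does the matching, and Section 4 computes the ranks. Theorem \ref{th-one} is
proved in Section 5.

\section{Some technical lemmas}

We use the following standard facts about rough paths, for which see
\cite{FV}. Geometric $p$-rough paths are the limits in $p$-variation of lifts
of smooth paths, and they form a Polish space. The integrals (\ref{iter}) are
continuous in $\X$. The translate $T_h\X$ is jointly continuous in $\X$ and in
$h$, the latter for the $1$-variation norm.

The usual rules therefore pass from smooth paths to rough paths. If
$I_1<\cdots<I_m$ are the intervals of a partition of $[0,1]$, then
\begin{equation}\label{chen}
J=\sum_iJ_{I_i},\qquad
[\alpha\beta]=\sum_i[\alpha\beta]_{I_i}
+\sum_{i<j}J_{I_i}(\alpha)J_{I_j}(\beta).
\end{equation}
An integral over $I$ vanishes if the support of one of its forms misses
$X(I)$. Also $J_{[s,t]}(df)=f(X_t)-f(X_s)$.

For an open set $U$, let $\Omega(U)$ be the space of smooth one-forms with
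compact support in $U$, and let $J_I|_U$ be the restriction of $J_I$ to
$\Omega(U)$. A \emph{rational interval} is a closed subinterval of $[0,1]$
with distinct rational endpoints. The first property we need is the following.
\begin{itemize}
\item[(A)] If $U$ is open and $I_1,\dots,I_n$ are disjoint rational intervals
such that each $X(I_k)$ meets $U$, then $J_{I_1}|_U,\dots,J_{I_n}|_U$ are
linearly independent.
\end{itemize}

The second property concerns only the underlying path. Fix an affine function
$\ell$ on $\R^d$ and put $Y=\ell(X)$. An interval $[s,t]$ with $s<t$ is a
\emph{passage} if there are dyadic rationals $a<b$ such that
\[
Y_s,Y_t\in\{a,b\},\qquad a<Y_u<b\quad\text{for }s<u<t.
\]
Let $\T$ be the countable set of all endpoints of passages.
\begin{itemize}
\item[(B1)] $Y$ is constant on no interval, and it takes no dyadic rational
value at a local extremum in $(0,1)$.
\item[(B2)] $X$ is injective on $\T$, and $X_1\neq X_0$.
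\end{itemize}

\begin{lemma}\label{lem-P}
Under (P) there is a deterministic $\ell$ such that (A), (B1) and (B2) hold
almost surely.
\end{lemma}

\begin{proof}
For each rational interval, the vectors $\theta$ for which $\theta\cdot X$ is
constant on it form a proper subspace. By Fubini's theorem there is a
deterministic $\theta$ such that almost surely $\theta\cdot X$ is constant on
no interval. The values of $\theta\cdot X$ at its local extrema form a
countable set, since each is a maximum or minimum over a rational interval.
By Fubini's theorem again, $\ell(x)=\theta\cdot x+c$ satisfies (B1) almost
surely for some deterministic $c$.

For rational $t\in(0,1)$, let $\T_t$ consist of $0$ and the endpoints of the
components of the sets $\{u\leq t:a<Y_u<b\}$, with $a,b$ dyadic. It is
enumerated by countably many $\F_t$-measurable times. By (P), almost surely,
for all such $t$ and all $s\in\T_t$, either $X_s=X_t$ or $X_s\notin X[t,1]$.
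Let $s\in\T\cup\{0\}$ and $s<s'\leq1$. Choose a rational $t\in(s,s')$ with
$X_t\neq X_s$. Then $s\in\T_t$, so $X_{s'}\neq X_s$. This proves (B2).

For rationals $0\leq u<t<1$, the support of $J_{[u,t]}$ is an
$\F_t$-measurable random closed set. When it is not empty, it has a dense
sequence of $\F_t$-measurable points \cite[Theorem 12.13]{Ke}. By (P), almost
surely, for all $u,t$, those of these points which differ from $X_t$ lie
outside $X[t,1]$.

Suppose that $\sum_jc_jJ_{I_j}|_U=0$, where $I_1<\cdots<I_n$ are as in (A).
Suppose that some coefficient is non-zero, and let $c_k$ be the first one.
Write $I_k=[u,v]$, and choose a rational $t\in(u,v)$ with
$X_t\in U\setminus\{X_u\}$. Let $f$ be smooth, with compact support in
$U\setminus\{X_u\}$, and equal to $1$ near $X_t$. Then $J_{[u,t]}(df)=1$, so
the support of $J_{[u,t]}$ meets $U\setminus\{X_t\}$. It therefore contains a
point of $U\setminus X[t,1]$. Choose $\alpha\in\Omega(U\setminus X[t,1])$ with
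$J_{[u,t]}(\alpha)\neq0$. Then
\[
\sum_jc_jJ_{I_j}(\alpha)=c_kJ_{[u,t]}(\alpha)\neq0,
\]
a contradiction.
\end{proof}

Under (Q) different pieces of the path may cover one another, so this argument
is not available. We perturb the path instead. Such perturbations are also
behind the Malliavin calculus argument of \cite{BG}.

\begin{lemma}\label{lem-line}
Assume (Q). Let $h$ be smooth and vanish near $0$, and let $E$ be a Borel set
of rough paths. For almost every $\x\in E$ there are arbitrarily small
$\lambda\neq0$ with $T_{\lambda h}\x\in E$.
\end{lemma}

\begin{proof}
Put $L(\x)=\{\lambda:T_{\lambda h}\x\in E\}$. Let $E_0$ be the Borel set of
those $\x\in E$ for which $L(\x)$ is Lebesgue null in some neighbourhood of
$0$. Fix any $\x$. If $T_{\lambda h}\x\in E_0$, then $\lambda\in L(\x)$ and
$L(\x)$ is null near $\lambda$. The set of such $\lambda$ is therefore null.
By Fubini's theorem $P\{T_{\lambda h}\X\in E_0\}=0$ for some $\lambda$, and
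(Q) gives $P\{\X\in E_0\}=0$.
\end{proof}

\begin{lemma}\label{lem-Q}
Under (Q) there is a deterministic $\ell$ such that (A), (B1) and (B2) hold
almost surely.
\end{lemma}

\begin{proof}
Fix a countable family $\mathcal H$ of smooth real functions on $[0,1]$, each
vanishing near $0$. We require that it separate the points of $[0,1]$ and
contain a $C^1$-dense subset of $C_c^\infty(u,v)$ for all rational $u<v$.

Let $\sigma,\tau$ be times which are Borel functions of $X^1$, and let
$g\in\mathcal H$. The event
\[
\{X^2_\sigma=X^2_\tau,\ g(\sigma)\neq g(\tau)\}
\]
is destroyed by every shift $\lambda ge_2$ with $\lambda\neq0$. By Lemma
\ref{lem-line} it is null. Thus $X^2_\sigma\neq X^2_\tau$ almost surely on
$\{\sigma\neq\tau\}$. Taking constant times, we see that $X_1\neq X_0$ and
that $X^2$ is constant on no interval. The same holds for $X^1$ by symmetry.
As in Lemma \ref{lem-P}, some $\ell(x)=x^1+c$ satisfies (B1). The set $\T$ is
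then contained in a countable family of times which are Borel functions of
$X^1$, so (B2) follows.

To prove (A), fix a ball $O$ with rational centre and radius, and disjoint
rational intervals $I_0,\dots,I_n$, with $n\geq0$. Put
\[
\mathcal V=\operatorname{span}\{J_{I_1}|_O,\dots,J_{I_n}|_O\}.
\]
Let $E$ be the event that $X(I_0)$ meets $O$ and $J_{I_0}|_O\in\mathcal V$.
It is Borel, since ranks can be tested on a countable dense set of forms. It
is enough to show that $E$ is null. Indeed, a linear relation as in (A) can
be restricted to a ball $O\subset U$ visited during any given one of the
intervals, and this forces the corresponding coefficient to vanish.

Suppose $E$ is not null. Then there is $\x\in E$ whose first two coordinates
are nowhere constant, and for which the conclusion of Lemma \ref{lem-line}
holds for every $h=ge_1$ with $g\in\mathcal H$. Write $X$ for its underlying
path. During $I_0$ it visits infinitely many points of $O$. We can therefore
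choose disjoint closed balls $O_0,\dots,O_n\subset O$ and rational intervals
$[u_k,v_k]\subset I_0$ such that $X[u_k,v_k]$ lies in the interior of $O_k$.
Choose $\alpha_k\in\Omega(O)$ equal to $x^1dx^2$ on $O_k$ and to zero on the
other balls. Choose $g_k\in\mathcal H$ supported in $(u_k,v_k)$ with
$\int g_k'X^2\,dt\neq0$.

Take $\lambda_k\neq0$ such that $\x_k=T_{\lambda_kg_ke_1}\x$ belongs to $E$,
and so small that $\x_k$ stays in the interior of $O_k$ during $[u_k,v_k]$.
The shift does not change $\mathcal V$. Hence
\[
D_k=\big(J_{I_0}(\x_k)-J_{I_0}(\x)\big)\big|_O\in\mathcal V,
\qquad 0\leq k\leq n.
\]
On the other hand,
\[
D_k(\alpha_j)=-\delta_{jk}\,\lambda_k\int_0^1g_k'(t)X^2_t\,dt .
\]
For smooth paths this is an integration by parts, and it extends to $\x$ by
continuity. Thus $\mathcal V$ contains $n+1$ independent vectors, although it
is spanned by $n$.
\end{proof}

Line integrals do not depend on the parametrization, so the clock has to be
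recovered separately. For fractional Brownian motion we count oscillations;
see \cite{DLMP} for finer results of this kind.

\begin{lemma}\label{lem-fbm}
Let $X$ be fractional Brownian motion with $H\in(1/4,1)$ and $d\geq2$, and let
$\X$ be its canonical lift. Then (Q) holds. Moreover, there is a Borel set of
full measure in which two paths that differ by an increasing homeomorphism of
$[0,1]$ are equal.
\end{lemma}

\begin{proof}
The canonical lift is the almost sure limit of the lifts of the dyadic
polygonal approximations \cite{CQ}. The dyadic approximations of a smooth $h$
converge in $1$-variation, so the lift of $X+h$ is $T_h\X$. If $h$ vanishes
near $0$, it extends to a smooth function with compact support in
$(0,\infty)$. Then $\int|\hat h(r)|^2|r|^{2H+1}dr<\infty$, so $h$ is in the
Cameron--Martin space. This gives (Q).

Let $K_{s,t}(\varepsilon)$ be the largest number of subintervals of $[s,t]$,
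with disjoint interiors, over each of which the increment of $X^1$ exceeds
$\varepsilon$ in absolute value. For $r<s<t$,
\[
K_{r,s}+K_{s,t}\leq K_{r,t}\leq K_{r,s}+K_{s,t}+1 .
\]
The variable $K_{0,1}(1)$ has positive mean. It is integrable, being bounded
by a power of a H\"older norm of $X^1$. On $[0,\infty)$ the increments of
$X^1$ are stationary and ergodic, so Kingman's theorem gives
$K_{0,t}(1)/t\to\kappa$ as $t\to\infty$, for a constant
$\kappa\in(0,\infty)$.

By self-similarity, $\varepsilon^{1/H}K_{0,t}(\varepsilon)\to\kappa t$ in
probability as $\varepsilon\to0$. Along a fixed sequence $\varepsilon_n$ this
holds almost surely for all rational $t\leq1$, hence for all $t\leq1$ by
monotonicity. If two paths with this property satisfy
$\tilde X\circ\phi=X$, then
$K_{0,t}=\tilde K_{0,\phi(t)}$, and so $\phi(t)=t$.
\end{proof}

\section{Rebuilding a path from the ranges of its pieces}

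This section is deterministic and involves no integrals. For a continuous path
$X$, let
\[
\mathcal R(X)=\{X[s,t]:0\leq s\leq t\leq1\}.
\]
This is a collection of compact sets with no time labels. Throughout the
section, $X$ and $\tilde X$ start at $0$, satisfy (B1) and (B2) for the same
$\ell$, and have $\mathcal R(X)=\mathcal R(\tilde X)$. Objects attached to
$\tilde X$ carry a tilde. We write $\langle u,v\rangle$ for the closed
interval with endpoints $u$ and $v$, in either order.

\begin{lemma}\label{lem-match}
There is a bijection $\phi:\T\to\tilde\T$ with $\tilde X_{\phi(t)}=X_t$, such
that
\begin{equation}\label{match}
\tilde X\langle\phi(s),\phi(t)\rangle=X[s,t]
\end{equation}
for every passage $[s,t]$ of $X$.
\end{lemma}

\begin{proof}
Let $[s,t]$ be a passage, with levels $a<b$. The set $R=X[s,t]$ lies in the
slab $\{a\leq\ell\leq b\}$. It meets the boundary of the slab exactly at $X_s$
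and $X_t$, and these points are distinct by (B2).

Choose $[\tilde s,\tilde t]$ with $\tilde X[\tilde s,\tilde t]=R$. If
$\tilde X$ were on the boundary at a time in $(\tilde s,\tilde t)$, then
$\tilde Y$ would have a local extremum there with a dyadic value, contrary to
(B1). The two boundary points are therefore visited at the times $\tilde s$
and $\tilde t$. So $[\tilde s,\tilde t]$ is a passage of $\tilde X$, and
$\{\tilde X_{\tilde s},\tilde X_{\tilde t}\}=\{X_s,X_t\}$.

It follows that $X(\T)\subset\tilde X(\tilde\T)$, and equality holds by
symmetry. By (B2), the relation $\tilde X_{\phi(t)}=X_t$ defines a bijection
$\phi:\T\to\tilde\T$. For the passage above,
$\{\phi(s),\phi(t)\}=\{\tilde s,\tilde t\}$, which gives (\ref{match}).
\end{proof}

Any two times in $\T$ can be linked by a finite chain of passages. This
extends one inclusion in (\ref{match}) to all pairs of times.

\begin{lemma}\label{lem-chain}
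For all $s<t$ in $\T$ we have
$\tilde X\langle\phi(s),\phi(t)\rangle\subset X[s,t]$.
\end{lemma}

\begin{proof}
Let $\varepsilon=2^{-m}$. Call a passage an \emph{$\varepsilon$-crossing} if
its levels are two consecutive points of $\varepsilon\mathbb Z$ and $Y$ takes
different values at its endpoints. There are finitely many
$\varepsilon$-crossings, and their interiors are disjoint. List them in
chronological order as $[\sigma_k,\tau_k]$.

If there is a crossing after the $k$-th, then $\tau_{k+1}$ is the first time
after $\tau_k$ at which $|Y-Y_{\tau_k}|=\varepsilon$. Indeed, no further
crossing can end before that time, and the last preceding visit to the level
$Y_{\tau_k}$ begins one which ends there. Consequently
$[\sigma_k,\tau_{k+1}]$ is a passage, with levels $Y_{\tau_k}\pm\varepsilon$.

If $u\in\T$, then $Y_u$ is dyadic and $Y\neq Y_u$ on an open interval
adjacent to $u$. So for all large $m$ the time $u$ is an endpoint of an
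$\varepsilon$-crossing, whose length tends to zero as $m\to\infty$. Let the
crossings obtained in this way for $s$ and $t$ have indices $i<j$. The
sequence
\[
\tau_i,\ \sigma_i,\ \tau_{i+1},\ \sigma_{i+1},\ \dots,\ \tau_j,\ \sigma_j
\]
contains $s$ and $t$. Any two consecutive terms are the endpoints of a
passage contained in $[\sigma_i,\tau_j]$.

Apply $\phi$ to this sequence. The intervals between consecutive images have a
connected union, which contains $\phi(s)$ and $\phi(t)$. By (\ref{match}),
\[
\tilde X\langle\phi(s),\phi(t)\rangle\subset X[\sigma_i,\tau_j].
\]
As $m\to\infty$ we have $\sigma_i\to s$ and $\tau_j\to t$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{lem-rebuild}
The map $\phi$ extends to an increasing homeomorphism of $[0,1]$ with
$\tilde X\circ\phi=X$.
\end{lemma}

\begin{proof}
The path $\tilde X$ is constant on no interval. By compactness, for each
$\eta\in(0,1)$ the diameters of the sets $\tilde X[u,u+\eta]$ are bounded away
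from zero. Lemma \ref{lem-chain} and the uniform continuity of $X$ now show
that $\phi$ is uniformly continuous. By symmetry, so is $\phi^{-1}$.

By (B1) every interval contains a passage, so $\T$ and $\tilde\T$ are dense.
Thus $\phi$ extends to a homeomorphism of $[0,1]$, and
$\tilde X\circ\phi=X$. If it were decreasing, we would have
$\tilde X_1=X_0=\tilde X_0$, contrary to (B2).
\end{proof}

\section{Proof of Theorem \ref{th-two}: using ranks}

It remains to obtain $\mathcal R(X)$ from the line integrals. Let $U$ and $V$
be open sets with disjoint closures. Let $N(U,V)$ be the number of components
of $\{t:X_t\notin V\}$ during which $X$ visits $U$. For $\beta\in\Omega(V)$,
let $M_\beta$ be the functional $\alpha\mapsto[\alpha\beta]$ on $\Omega(U)$.

\begin{lemma}\label{lem-rank}
If (A) holds, then $N(U,V)$ is finite and
\begin{equation}\label{rank}
N(U,V)=\dim\operatorname{span}
\big(\{J|_U\}\cup\{M_\beta:\beta\in\Omega(V)\}\big).
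\end{equation}
\end{lemma}

\begin{proof}
The sets $\overline U\cap X[0,1]$ and $\overline V\cap X[0,1]$ are disjoint
and compact. We can therefore partition $[0,1]$ into rational intervals,
called cells, so short that $X$ does not visit both $U$ and $V$ during one
cell or during two adjacent cells.

List in order the cells during which $X$ visits $U$ or $V$. They form
alternating runs of $U$-cells and $V$-cells. Let $I_1<\cdots<I_n$ be the
convex hulls of the runs of $U$-cells, and let $I'_1<\cdots<I'_r$ be those of
the runs of $V$-cells. All these rational intervals are disjoint. The path
avoids $V$ during each $I_i$, and it visits $V$ between $I_i$ and $I_{i+1}$.
Every visit to $U$ occurs during some $I_i$. Hence $n=N(U,V)$.

Let $\alpha\in\Omega(U)$ and $\beta\in\Omega(V)$. The integral
$[\alpha\beta]$ over any single cell vanishes. So (\ref{chen}) gives
\[
J|_U=\sum_{i=1}^nJ_{I_i}|_U,\qquad
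M_\beta=\sum_{j=1}^rJ_{I'_j}(\beta)\sum_{i:\,I_i<I'_j}J_{I_i}|_U .
\]
By (A) for the set $V$, the vector $(J_{I'_j}(\beta))_{j\leq r}$ takes every
value in $\R^r$. Since the runs alternate, the space in (\ref{rank}) is
spanned by all the partial sums $\sum_{i\leq k}J_{I_i}|_U$, $1\leq k\leq n$.
By (A) for the set $U$, its dimension is $n$.
\end{proof}

\begin{lemma}\label{lem-ranges}
If $\X$ and $\tilde\X$ satisfy (A) and have the same line integrals of orders
one and two, then $\mathcal R(X)=\mathcal R(\tilde X)$.
\end{lemma}

\begin{proof}
Let $R=X[s,t]$ and $\delta>0$. Put
$V=\{x:\operatorname{dist}(x,R)>2\delta\}$, and cover $R$ by open balls
$U_1,\dots,U_m$ of radius $\delta$ centred in $R$. By inclusion and exclusion,
the number of components of $\{u:X_u\notin V\}$ during which $X$ visits
\emph{every} $U_i$ equals
\[
\sum_{\emptyset\neq A\subset\{1,\dots,m\}}(-1)^{|A|+1}
N\Big(\bigcup_{i\in A}U_i,\,V\Big).
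\]
This number is at least one, because of the component containing $[s,t]$. By
Lemma \ref{lem-rank} it is the same for $\tilde X$. So there is a closed
interval during which $\tilde X$ avoids $V$ and visits every $U_i$. Its image
is within Hausdorff distance $2\delta$ of $R$.

Let $\delta\to0$ and pass to a subsequence along which the endpoints of these
intervals converge. This gives $R\in\mathcal R(\tilde X)$. The opposite
inclusion follows by symmetry.
\end{proof}

We can now prove Theorem \ref{th-two}. By Lemma \ref{lem-P} or Lemma
\ref{lem-Q}, there are an affine function $\ell$ and a Borel set $\Lambda$ of
full measure on which (A), (B1) and (B2) hold. Lemmas \ref{lem-ranges} and
\ref{lem-rebuild} show that $\Lambda$ has the required property.

For fractional Brownian motion, intersect $\Lambda$ with the set given by
Lemma \ref{lem-fbm}. Consider the Borel map which sends a path to its sequence
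of line integrals of orders one and two with monomial forms. By Lemma
\ref{lem-mono} and what we have just proved, it is injective on a Borel set of
full measure. An injective Borel map between standard Borel spaces has a Borel
image and a Borel inverse, by the Lusin--Souslin theorem
\cite[Section 15.A]{Ke}. Hence $X$ is $\G_2$-measurable. Conversely the lift
is a function of $X$, so $\G_2=\F$.

\section{Proof of Theorem \ref{th-one}: exchanging two pieces}

In this section $W$ is Brownian motion in $\R^d$, $P$ is Wiener measure, and
$p_t$ is the heat kernel. As functions on path space, all integrals are
defined as limits along the dyadic polygonal approximations.

Suppose first that $d\geq4$. Property (A), applied to the single interval
$[0,1]$, shows that almost surely the support of $J$ is $W[0,1]$. Almost
surely $W$ is injective \cite{DEK}. Two injective paths with the same range
and the same starting point differ by an increasing homeomorphism. Lemma
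\ref{lem-fbm} and the Lusin--Souslin theorem then give $\G_1=\F$, as above.

From now on $d\in\{2,3\}$. Put $m=5$ if $d=2$, and $m=4$ if $d=3$. The levels
below $m$ are dealt with by algebra. The next lemma is a low-degree case of
the Magnus embedding for free metabelian Lie algebras; for $d=2$ compare
\cite{BNQ}.

\begin{lemma}
The tensors $S_1,\dots,S_{m-1}$ are $\G_1$-measurable.
\end{lemma}

\begin{proof}
With commuting variables $z_1,\dots,z_d$, define a linear map by
\[
\mu(e_{i_1}\cdots e_{i_n})=z_{i_1}\cdots z_{i_{n-1}}\otimes e_{i_n}.
\]
Then
\[
\mu(S_n)=\frac1{(n-1)!}\int_0^1(z\cdot W_t)^{n-1}\circ dW_t,
\]
which is $\G_1$-measurable.

We have $\mu([e_i,e_j])=z_i\otimes e_j-z_j\otimes e_i$, and
$\mu([e_k,L])=z_k\mu(L)$ for every homogeneous Lie polynomial $L$ of degree at
least two. So for $n\geq2$ the image of the Lie polynomials of degree $n$ is
the kernel of the map $\sum f_i\otimes e_i\mapsto\sum z_if_i$, where the $f_i$
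are homogeneous of degree $n-1$. This kernel has dimension
\[
d\binom{n+d-2}{n-1}-\binom{n+d-1}{n}.
\]
The values are $1,2,3$ for $d=2$ and $n=2,3,4$, and they are $3,8$ for $d=3$
and $n=2,3$. By Witt's formula \cite{Re}, these are also the dimensions of the
corresponding spaces of Lie polynomials. Thus $\mu$ is injective on Lie
polynomials of each degree $n<m$.

If two elements of the free nilpotent group of step $m-1$ first differ at
level $n$, their difference at that level is a non-zero Lie polynomial. Hence
$\mu$, applied level by level, is injective on this group. Its inverse is
Borel, and the lemma follows.
\end{proof}

To show that $S_m$ is not $\G_1$-measurable, we rearrange the path without
changing its current. Pemantle, Peres, Pitman and Yor \cite{PPPY} observed
that reversing a loop preserves the occupation measure of a Brownian path.
That operation changes the current. We use instead a path which visits two
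points in the order $a,b,a,b$, and exchange its two pieces from $a$ to $b$.
For finite words this is Ukkonen's transposition \cite{Uk}.

Let $\Theta=[0.16,0.17]^4$. For $t=(t_1,\dots,t_4)\in\Theta$ put
$s_i=t_1+\cdots+t_i$. Then $s_i$ lies in the window $[0.16\,i,0.17\,i]$, and
the four windows are disjoint. The times $s_i$ cut a path into five pieces.
Let $q_t$ be the density of the Gaussian vector
\[
\xi_t=(W_{s_3}-W_{s_1},\,W_{s_4}-W_{s_2}),
\]
and let $P_t$ be the Gaussian law of $W$ conditioned on $\xi_t=0$. Define a
finite non-zero measure on pairs $(t,w)$ by
\[
\mathbf Q(dt,dw)=q_t(0)\,P_t(dw)\,dt,
\]
and let $Q$ be its marginal on path space. The proof of the next lemma is the
usual second moment estimate for intersection local times.

\begin{lemma}\label{lem-ac}
The measure $Q$ is absolutely continuous with respect to $P$.
\end{lemma}

\begin{proof}
Put
\[
\rho_\varepsilon=\int_\Theta
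p_\varepsilon(W_{s_3}-W_{s_1})\,p_\varepsilon(W_{s_4}-W_{s_2})\,dt .
\]
Let $f$ be bounded and continuous on path space. The Gaussian conditional
expectation $E\{f(W)\mid\xi_t=y\}$ is continuous in $y$, and the densities
$q_t$ are uniformly bounded. Therefore
$E\{f\rho_\varepsilon\}\to\int f\,dQ$ as $\varepsilon\to0$. If
$\rho_\varepsilon$ is bounded in $L^2(P)$, this gives
$|\int f\,dQ|\leq C\|f\|_{L^2(P)}$, which implies the lemma.

For $t,t'\in\Theta$, let $(\eta_1,\eta_2)$ and $(\eta_1',\eta_2')$ be the first
coordinates of the two vectors in $\xi_t$ and in $\xi_{t'}$. Let $\Gamma$ be
the covariance matrix of these four variables. Then
\[
E\rho_\varepsilon^2=(2\pi)^{-2d}\iint_{\Theta^2}
\det(\Gamma+\varepsilon\,\mathrm{Id})^{-d/2}\,dt\,dt'
\leq\iint_{\Theta^2}(\det\Gamma)^{-d/2}\,dt\,dt'.
\]
Put $\Delta_i=|s_i-s_i'|$. The differences $\eta_1'-\eta_1$ and
$\eta_2'-\eta_2$ are independent, with variances $\Delta_1+\Delta_3$ and
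$\Delta_2+\Delta_4$. They involve only increments inside the windows.

Let $\gamma_1,\gamma_2,\gamma_3$ be the increments of $W^1$ across the three
gaps between the windows. The vector $(\eta_1,\eta_2)$ is the sum of
$(\gamma_1+\gamma_2,\gamma_2+\gamma_3)$ and of increments inside the windows.
Its conditional covariance given the two differences is therefore bounded
below by a fixed positive definite matrix. Hence
\[
\det\Gamma\geq c\,(\Delta_1+\Delta_3)(\Delta_2+\Delta_4).
\]
Since $d\leq3$, the function $(|u|+|v|)^{-d/2}$ is locally integrable on
$\R^2$. The double integral is thus finite.
\end{proof}

Given $(t,w)$, let $t^*=(t_1,t_4,t_3,t_2)$. Let $w^*$ be the path obtained by
concatenating the increments of the five pieces of $w$ in the order
$1,4,3,2,5$.

\begin{lemma}\label{lem-swap}
The map $(t,w)\mapsto(t^*,w^*)$ preserves $\mathbf Q$. For $\mathbf Q$-almost
every $(t,w)$, the paths $w$ and $w^*$ have the same current, and
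$S_m(w)\neq S_m(w^*)$.
\end{lemma}

\begin{proof}
Under the measure $q_t(0)P_t$, the displacements of pieces $2,3,4$ are
$y,-y,y$, where $y$ has the weight $p_{t_2}(y)p_{t_3}(y)p_{t_4}(y)\,dy$. Given
$y$, the increments of these pieces are independent Brownian bridges. The
increments of pieces $1$ and $5$ are Brownian motions, independent of each
other and of the rest. This description is symmetric in pieces $2$ and $4$, so
$\mathbf Q$ is preserved.

Under $P_t$ the path is a continuous semimartingale. Its polygonal
approximations along any deterministic partitions with vanishing mesh
therefore converge in probability to its Stratonovich lift
\cite[Chapter 14]{FV}. By Lemma \ref{lem-ac}, for almost every $t$ the dyadic
limits exist $P_t$-almost surely for both $w$ and $w^*$, so they are the
Stratonovich integrals. Using partitions adapted to the five pieces, we see
that each piece has the same lift in $w$ as in $w^*$. Pieces $2$ and $4$ both
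run from $w_{s_1}$ to $w_{s_2}$, so the exchange moves no piece in space. By
(\ref{chen}), the currents of $w$ and $w^*$ agree.

Fix such a $t$, and put $\Phi(w)=S_m(w)-S_m(w^*)$. Let $h$ be a Lipschitz path
which vanishes on pieces $1,3,5$ and traces two loops based at $0$ on pieces
$2$ and $4$. It belongs to the Cameron--Martin space of $P_t$. By
multilinearity, $\Phi(w+\lambda h)$ has a version which is a polynomial in
$\lambda$, and the coefficient of $\lambda^m$ is $\Phi(h)$. If $F$ and $G$ are
the signatures of the two loops, then $\Phi(h)$ is the part of degree $m$ of
$FG-GF$. We choose the loops so that it is not zero.

If $d=3$, take unit squares in the planes spanned by $e_1,e_2$ and by
$e_1,e_3$. Then
\[
\Phi(h)=[[e_1,e_2],[e_1,e_3]],
\]
in which $e_1e_2e_1e_3$ has coefficient $1$.

If $d=2$, let $F=1+F_2+F_3+\cdots$ be the signature of the unit square, so
that $F_2=[e_1,e_2]$. Let $G=\exp(e_1)F\exp(-e_1)$. Then $G_2=F_2$ and
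$G_3=F_3+[e_1,F_2]$. Hence
\[
\Phi(h)=[F_2,[e_1,F_2]],
\]
in which $e_1e_2e_1e_1e_2$ has coefficient $3$.

In both cases the polynomial has finitely many zeros. By Fubini's theorem,
$P_t\{\Phi(w+\lambda h)=0\}=0$ for some $\lambda$. The Cameron--Martin theorem
then gives $P_t\{\Phi=0\}=0$.
\end{proof}

Suppose finally that $S_m$ were $\G_1$-measurable. By Lemma \ref{lem-mono},
outside a $P$-null set it would be a function of the current. By Lemmas
\ref{lem-ac} and \ref{lem-swap}, both $w$ and $w^*$ lie outside that null set
for $\mathbf Q$-almost every $(t,w)$. They have the same current, so they would
have the same $S_m$, contrary to Lemma \ref{lem-swap}. Thus $S_m$ is not
$\G_1$-measurable, and $\G_1\neq\F$ for $d=2,3$. This completes the proof of
Theorem \ref{th-one}.

\end{document}
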